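\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ECH}{\mathrm{ECH}}

\title{A counting proof that an elliptic orbit among infinitely many Reeb orbits forces a positive hyperbolic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shibata proved that a nondegenerate Reeb flow on a closed connected three-manifold with $b_1=0$ has a simple positive hyperbolic orbit if it has an elliptic orbit and infinitely many simple periodic orbits. We give a short proof of this theorem. In the absence of simple positive hyperbolic orbits, the ECH index counts the generators of embedded contact homology in order of action. We compare this count with the expression of the index by linking numbers, and contradict the irrationality of the rotation number of the elliptic orbit. The proof does not use the volume property, the $J_0$ index, the partition conditions or any analysis of broken holomorphic curves.
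\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and the main theorem}

Let $Y$ be a closed connected three-manifold with a contact form $\lambda$, and put $\xi=\ker\lambda$. The equations $\lambda(X_\lambda)=1$ and $d\lambda(X_\lambda,\cdot)=0$ define the Reeb vector field $X_\lambda$. Its periodic orbits are taken up to translation of time, and the embedded ones are called simple. The form $\lambda$ is nondegenerate if no periodic orbit, simple or not, has $1$ as an eigenvalue of its linearized return map on $\xi$. An orbit is then positive hyperbolic, negative hyperbolic or elliptic, according as these eigenvalues are positive, negative or of the form $e^{\pm2\pi i\theta}$ with $\theta$ irrational.

Taubes \cite{T1} proved that a periodic orbit always exists. For nondegenerate $\lambda$, the number of simple orbits is two or infinite, by work of Cristofaro-Gardiner, Hutchings and Pomerleano \cite{CHP} and of Colin, Dehornoy and Rechtman \cite{CDR}. Embedded contact homology (ECH) also gives information on the types of the orbits.

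\begin{thm}[\cite{HT}]
If $\lambda$ is nondegenerate and all its orbits are elliptic, then there are exactly two simple orbits and $Y$ is $S^3$ or a lens space.
\end{thm}

\begin{thm}[{\cite[Proposition 1.9]{CHP}}]
If $\lambda$ is nondegenerate and $b_1(Y)>0$, then there is a simple positive hyperbolic orbit.
\end{thm}

Question 1.8 of \cite{CHP} asks whether the last conclusion holds for every $Y$ other than $S^3$ and the lens spaces. The subject of this paper is the following result of Shibata on that question.

\begin{thm}[\cite{S1}]\label{main}
Let $\lambda$ be a nondegenerate contact form on a closed connected three-manifold $Y$ with $b_1(Y)=0$. If $\lambda$ has an elliptic orbit and infinitely many simple orbits, then it has a simple positive hyperbolic orbit.
\end{thm}

Shibata \cite{S2} has since settled the question by treating flows without elliptic orbits; that paper quotes Theorem \ref{main} for the remaining case. Asaoka and Shibata \cite{AS} obtain infinitely many simple positive hyperbolic orbits from broken books and surface dynamics, under the additional hypothesis that stable and unstable manifolds meet transversally.

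To our knowledge, the only earlier proof of Theorem \ref{main} is the one in \cite{S1}. It uses the volume property \cite{CHR} and the $J_0$ index to find long chains of holomorphic curves of small energy. By studying how these curves break, it sorts them into six types, and it then shows that the types cannot form a long chain. The proof below replaces all of this by two counts and one inequality. From ECH it needs only the index formula, the fact that the $U$-map decreases action, and the structure of ECH in large degree. All three are also used in \cite{S1}, and none of the theorems above is used.

\subsection{Idea of the proof and structure of the paper}

For this outline, suppose that $H_1(Y)=0$, that $\gamma$ is the only simple elliptic orbit, and that every other simple orbit $\delta$ is negative hyperbolic. Put $n_\delta=\lk(\gamma,\delta)$. The ECH differential vanishes. Consequently, up to a constant, half the index of a generator of large action is the number of generators of smaller action. We watch both quantities change when an orbit is added to the generator.

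Adding $\gamma$ shows that every large integer is the sum of the $n_\delta$ over exactly one finite set of orbits, as if the $n_\delta$ were $1,2,4,8,\dots$. So the only pole of $\prod_\delta(1+z^{n_\delta})$ on the unit circle is $z=1$. Adding a hyperbolic orbit then shows that $\sum_\delta\operatorname{dist}(n_\delta\omega,\Z)<\infty$ for some irrational $\omega$. This forces a second pole at $e^{2\pi i\omega}$, a contradiction.

Several ingredients come from earlier work. Ordering the generators by the $U$-map when the differential vanishes is an idea of Hutchings and Taubes \cite{HT}, and is also the starting point of \cite{S1,S2}. The index is expressed by linking and rotation numbers in \cite{CHHL}, for flows with two simple orbits. Our function $F$ is the knot filtration of Hutchings \cite{H3}; see \cite{W} for rational homology spheres. The last estimate is of a kind classical in the study of sums of distinct integers; compare \cite{Ca}. The new steps are Propositions \ref{once} and \ref{bounded}.

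Section 2 collects the facts about ECH. Section 3 contains the two counts, and Section 4 derives the contradiction.

\section{Preliminaries}

Throughout, $\lambda$ is nondegenerate and $b_1(Y)=0$. Thus $H_2(Y)=0$, and $d=|H_1(Y)|$ is finite. We use ECH with coefficients in $\FF=\Z/2\Z$; a general reference is \cite{H2}.

\subsection{The ECH index and linking numbers}

An orbit set is a finite, possibly empty, formal sum $\alpha=\sum m_i\alpha_i$ of distinct simple orbits with positive integer multiplicities. It has a class $[\alpha]\in H_1(Y)$ and an action $A(\alpha)=\sum m_i\int_{\alpha_i}\lambda$. It is admissible if every hyperbolic orbit in it has multiplicity one. Let $\G_\Gamma$ be the set of admissible orbit sets of class $\Gamma$. By nondegeneracy, only finitely many orbit sets have action below a given bound.

Fix a trivialization $\tau$ of $\xi$ over each simple orbit, and let $\mu_\tau$ denote the Conley--Zehnder index. A simple elliptic orbit $\gamma$ has an irrational rotation number $\theta$ with respect to $\tau$, and its covers satisfy $\mu_\tau(\gamma^k)=2\lfloor k\theta\rfloor+1$. Put
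\[
\mu(\alpha)=\sum_i\sum_{k=1}^{m_i}\mu_\tau(\alpha_i^k).
\]
If $[\alpha]=[\beta]$, there is a unique relative homology class $Z$ of $2$-chains with boundary $\alpha-\beta$. The ECH index \cite{H1,H2} is
\[
I(\alpha,\beta)=c_\tau(Z)+Q_\tau(Z)+\mu(\alpha)-\mu(\beta),
\]
where $c_\tau$ is the relative first Chern number and $Q_\tau$ is the relative self-intersection number. For admissible $\alpha$ and $\beta$, it has the parity of the number of positive hyperbolic orbits in $\alpha$ plus the number in $\beta$ \cite[Proposition 1.6]{H1}.

For distinct simple orbits, let $\lk(\delta,\delta')\in\frac1d\Z$ be their linking number. Let $\lk(\delta,\delta)\in\frac1d\Z$ be the linking number of $\delta$ with its push-off along $\tau$, and extend $\lk$ bilinearly to orbit sets. This pairing is symmetric. Modulo $\Z$ it depends only on homology classes, and in particular it is an integer when either class is zero.

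\begin{lem}\label{index}
There is an additive $\Q$-valued function $c$ on orbit sets such that
\begin{equation}\label{eq:index}
I(\alpha):=c(\alpha)+\lk(\alpha,\alpha)+\mu(\alpha)
\end{equation}
satisfies $I(\alpha,\beta)=I(\alpha)-I(\beta)$ whenever $[\alpha]=[\beta]$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{index}]
Let $Z_\alpha$ be the relative class whose boundary is $d$ times $\alpha$, and put $c(\alpha)=c_\tau(Z_\alpha)/d$. This is additive in $\alpha$. The number $Q_\tau(Z_\alpha)$ is the intersection number of two surfaces in $[-1,1]\times Y$, bounded in $\{1\}\times Y$ by $d\cdot\alpha$ and by its push-off along $\tau$. Hence $Q_\tau(Z_\alpha)=d^2\lk(\alpha,\alpha)$; compare \cite[\S4.2]{CHHL}.

If $Z$ has boundary $\alpha-\beta$, then $Z_\alpha$ is the concatenation of $d\cdot Z$ and $Z_\beta$. Both $c_\tau$ and $Q_\tau$ are additive under concatenation \cite[\S2.1]{CHHL}, while $c_\tau(d\cdot Z)=d\,c_\tau(Z)$ and $Q_\tau(d\cdot Z)=d^2Q_\tau(Z)$. So $c_\tau(Z)=c(\alpha)-c(\beta)$ and $Q_\tau(Z)=\lk(\alpha,\alpha)-\lk(\beta,\beta)$.
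\end{proof}

\subsection{The $U$-map and the order of the generators}

The group $\ECH_*(Y,\lambda,\Gamma)$ is the homology of a complex with basis $\G_\Gamma$ and relative $\Z$-grading $I$, whose differential has degree $-1$. There is a chain map $U$ of degree $-2$, which counts holomorphic curves through a point lying over no periodic orbit \cite[\S2.5]{HT}. By Stokes' theorem, $A(\beta)<A(\alpha)$ whenever $\beta$ occurs in $U\alpha$.

\begin{thm}[Taubes \cite{T2}, Kronheimer--Mrowka \cite{KM}]\label{tower}
For each $\Gamma\in H_1(Y)$, the relative grading of $\ECH_*=\ECH_*(Y,\lambda,\Gamma)$ can be lifted to a $\Z$-grading with the following properties. The space $\bigoplus_{n<0}\ECH_n$ is finite dimensional. For every $k\ge0$, we have $\ECH_{2k}\cong\FF$ and $\ECH_{2k+1}=0$, and $U:\ECH_{2k+2}\to\ECH_{2k}$ is an isomorphism.
\end{thm}

Indeed, Taubes identifies ECH and its $U$-map with a monopole Floer homology group of $-Y$. That group is finite dimensional in each degree and vanishes in low degree. In high degree it agrees with $\overline{HM}_*\cong\FF[U^{-1},U]$. See \cite[\S22 and \S35]{KM}, and \cite[\S2]{KMOS} for coefficients in $\FF$.

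For an admissible orbit set $\alpha$, define
\[
N(\alpha)=\#\{\zeta\in\G_{[\alpha]}: A(\zeta)\le A(\alpha)\}.
\]

\begin{lem}\label{rank}
If no simple orbit is positive hyperbolic, then there is $L$ such that
\begin{equation}\label{eq:rank}
I(\alpha)-I(\beta)=2\bigl(N(\alpha)-N(\beta)\bigr)
\end{equation}
for all homologous admissible orbit sets $\alpha,\beta$ of action greater than $L$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{rank}]
All index differences in $\G_\Gamma$ are even, so the differential vanishes. By Theorem \ref{tower}, $\G_\Gamma$ consists of a finite set $B_\Gamma$ and a sequence $\alpha_0,\alpha_1,\dots$, where $\alpha_k$ has degree $2k$ and $U\alpha_{k+1}=\alpha_k$. In particular, $A(\alpha_k)$ is strictly increasing. Take $L$ above the actions of all elements of the finite set $\bigcup_\Gamma B_\Gamma$. If $A(\alpha_k)>L$, then $N(\alpha_k)=|B_\Gamma|+k+1$, which gives \eqref{eq:rank}.
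\end{proof}

Theorem \ref{tower} also shows that each $\G_\Gamma$ is nonempty. Apart from this, the rest of the paper uses ECH only through \eqref{eq:index} and \eqref{eq:rank}.

\section{Linking numbers with an elliptic orbit}

\textbf{In this section, no simple orbit is positive hyperbolic, and $\gamma$ is a simple elliptic orbit with rotation number $\theta$.}

\subsection{The action and the knot filtration}

Let $E(\alpha)\ge0$ be the multiplicity of $\gamma$ in $\alpha$, and put
\[
F(\alpha)=\lk(\gamma,\alpha)+E(\alpha)\theta,\qquad \phi=F(\gamma).
\]
The function $F$ is additive. Since linking numbers are rational, $\phi$ is irrational and $F(\alpha)$ determines $E(\alpha)$. In particular, $F(\alpha)$ is rational exactly when $E(\alpha)=0$.

\begin{lem}\label{order}
\begin{enumerate}
\item[(1)] If $\alpha,\beta\in\G_\Gamma$ and $F(\alpha)<F(\beta)$, then $A(\alpha)<A(\beta)$.
\item[(2)] We have $\phi>0$, and for each $t\in\R$ only finitely many admissible orbit sets satisfy $F\le t$.
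\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{order}]
For fixed $\alpha$ and $n\to\infty$, formula \eqref{eq:index} gives
\[
I(\alpha+n\gamma)=I(n\gamma)+2nF(\alpha)+O(1),\qquad I(n\gamma)=\phi n^2+O(n).
\]
In (1) we therefore have $I(\alpha+n\gamma)<I(\beta+n\gamma)$ for large $n$. These orbit sets are admissible because $\gamma$ is elliptic. So \eqref{eq:rank} gives $A(\alpha+n\gamma)<A(\beta+n\gamma)$, which proves (1).

By \eqref{eq:rank}, $I(nd\gamma)\to+\infty$. As $\phi\ne0$, this shows $\phi>0$. Hence each $\G_\Gamma$ contains some $\beta$ with $F(\beta)>t$, obtained by adding a large multiple of $d\gamma$ to any element. By (1), the elements of $\G_\Gamma$ with $F\le t$ have action less than $A(\beta)$, so they are finite in number.
\end{proof}

\subsection{The number of orbit sets with a given linking number}

For each $\Gamma$, choose $s_\Gamma\in\frac1d\Z$ such that $\lk(\gamma,\alpha)\in s_\Gamma+\Z$ for all $\alpha$ of class $\Gamma$.

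\begin{prp}\label{once}
Every sufficiently large element of $s_\Gamma+\Z$ equals $F(\alpha)$ for exactly one $\alpha\in\G_\Gamma$, and this $\alpha$ has $E(\alpha)=0$.
\end{prp}

\begin{proof}[\bf Proof of Proposition \ref{once}]
Write $s=s_\Gamma$, and put
\[
P=\{\beta\in\G_\Gamma:E(\beta)<d\},\qquad S=\bigsqcup_{j=0}^{d-1}\,(s+j\theta+\Z).
\]
Then $P$ is nonempty and $F(P)\subset S$. Consider
\[
D(t)=\#\{\beta\in P:F(\beta)\le t\}-\sum_{j=0}^{d-1}\lfloor t-s-j\theta\rfloor ,
\]
which is finite by Lemma \ref{order}(2). This function is locally constant off $S$, and its jump at $x\in S$ is $\#\{\beta\in P:F(\beta)=x\}-1$. Any $\alpha\in\G_\Gamma$ with $F(\alpha)\in s+\Z$ has $E(\alpha)=0$ and so lies in $P$. It therefore suffices to show that $D$ is eventually constant.

\medskip\noindent\emph{Step 1. The count.}
Let $\alpha\in\G_\Gamma$ have $E(\alpha)\ge d$ and $A(\alpha-d\gamma)>L$. Adding $d\gamma$ is a bijection from $\G_\Gamma$ to $\G_\Gamma\setminus P$. Hence
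\[
N(\alpha)-N(\alpha-d\gamma)=\#\{\beta\in P:A(\beta)\le A(\alpha)\}=\#\{\beta\in P:F(\beta)\le F(\alpha)\}.
\]
The second equality holds by Lemma \ref{order}(1), since $E(\beta)\ne E(\alpha)$ implies $F(\beta)\ne F(\alpha)$. On the other hand, by \eqref{eq:index}, the number $\frac12\bigl(I(\alpha)-I(\alpha-d\gamma)\bigr)$ differs by a constant independent of $\alpha$ from
\[
\sum_{j=0}^{d-1}\Bigl(\lk(\gamma,\alpha)-s+\lfloor(E(\alpha)-j)\theta\rfloor\Bigr)=\sum_{j=0}^{d-1}\lfloor F(\alpha)-s-j\theta\rfloor .
\]
So \eqref{eq:rank} says that $D(F(\alpha))$ is a constant $D_0$. Put $V=F(P)+d\phi\,\Z$. Taking $\alpha=\beta+nd\gamma$ with $\beta\in P$, we find that for each $t\in V$,
\begin{equation}\label{eq:constant}
D(t+nd\phi)=D_0\quad\text{for all sufficiently large integers }n.
\end{equation}

\medskip\noindent\emph{Step 2. The set $V$ is dense in $\R$.}
Otherwise, let $(u,v)$ be a component of $\R\setminus\overline V$. It is bounded, because $V$ is nonempty and periodic. As $S$ is discrete, we can choose $y\in\R$ such that $S-y$ meets $(u,v)$ and contains neither endpoint. We then choose $t,t'\in V$ with $t\le u<v\le t'$, so close to the endpoints that
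\begin{equation}\label{eq:gap}
S-y\ \text{ meets }\ (u,v)\ \text{ and is disjoint from }\ [t,u]\cup[v,t'].
\end{equation}
With $t,t'$ fixed, the set of $y$ satisfying \eqref{eq:gap} is nonempty, open and $\Z$-invariant. Since $d\phi$ is irrational, it contains $y=nd\phi$ for arbitrarily large $n$.

For such $y$, the interval $[t+y,t'+y]$ contains points of $S$. They all lie in $(u+y,v+y)$, which misses $V$ and hence misses $F(P)$. So $D$ jumps by $-1$ at each of them, and $D(t'+y)<D(t+y)$. This contradicts \eqref{eq:constant}.

\medskip\noindent\emph{Step 3. Conclusion.}
The lengths of the components of $\R\setminus S$ have a positive lower bound. By Step 2, there is thus a finite set $V_0\subset V$ such that $V_0+d\phi\,\Z$ meets every component. By \eqref{eq:constant}, $D=D_0$ at all sufficiently large points of $V_0+d\phi\,\Z$. Hence $D$ is eventually constant.
\end{proof}

\subsection{Approximate values of the other linking numbers}

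Let $\HH$ be the set of admissible orbit sets, of any class, that do not contain $\gamma$. On $\HH$ we have $F=\lk(\gamma,\cdot)$.

\begin{prp}\label{bounded}
Let $\beta\in\HH$ satisfy $[\beta]=0$ and $F(\beta)>0$. Then $\omega=F(\beta)/\phi$ is irrational, and the additive function
\[
f(\alpha)=\lk(\beta,\alpha)-\omega F(\alpha)
\]
is bounded on the set of $\alpha\in\HH$ that have no orbit in common with $\beta$.
\end{prp}

\begin{proof}[\bf Proof of Proposition \ref{bounded}]
Since $[\beta]=0$, the number $k=F(\beta)$ is a positive integer. So $\omega$ is irrational. For $\Gamma\in H_1(Y)$ and $x\in\R$, put
\[
w_\Gamma(x)=\#\{\zeta\in\HH\cap\G_\Gamma: x<F(\zeta)\le x+k\}.
\]
By Proposition \ref{once} and Lemma \ref{order}(2), there is $C>0$ such that each of these finitely many functions equals $k$ for $x>C$, vanishes for $x<-C$, and is bounded on $[-C,C]$.

Let $\alpha$ be as in the statement, with $\Gamma=[\alpha]$ and $t=F(\alpha)$. After discarding finitely many $\alpha$, we may assume that $A(\alpha)>L$ and that $t$ is large. By Proposition \ref{once}, $\alpha$ and $\alpha+\beta$ are then the only elements of $\G_\Gamma$ with $F=t$ and $F=t+k$, respectively. Using Lemma \ref{order}(1), and sorting orbit sets by the multiplicity $m$ of $\gamma$, we obtain
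\begin{align*}
N(\alpha+\beta)-N(\alpha)&=\#\{\zeta\in\G_\Gamma:t<F(\zeta)\le t+k\}\\
&=\sum_{m\ge0}w_{\Gamma-m[\gamma]}(t-m\phi)=\frac{kt}{\phi}+O(1).
\end{align*}
The error is independent of $\alpha$, because $|t-m\phi|\le C$ for at most $2C/\phi+1$ values of $m$.

Since $\alpha$ and $\beta$ share no orbit, $\mu(\alpha+\beta)=\mu(\alpha)+\mu(\beta)$. So \eqref{eq:index} and \eqref{eq:rank} give
\[
N(\alpha+\beta)-N(\alpha)=\lk(\beta,\alpha)+\tfrac12I(\beta).
\]
Comparing the two expressions proves that $f(\alpha)=O(1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that no simple orbit is positive hyperbolic. The simple orbit underlying an elliptic orbit is elliptic. We call it $\gamma$ and apply Section 3.

There are infinitely many simple orbits, and by Lemma \ref{order}(2) all but finitely many of them have $F>0$. Infinitely many of these lie in one homology class. The sum $\beta$ of any $d$ of them, distinct from each other and from $\gamma$, satisfies the hypotheses of Proposition \ref{bounded}. We write $\omega$ and $f$ for the corresponding number and function.

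\subsection{The case of at least two simple elliptic orbits}

Let $\gamma'\ne\gamma$ be a simple elliptic orbit, and choose $\beta$ not containing $\gamma'$. By Proposition \ref{bounded}, $f(n\gamma')=nf(\gamma')$ is bounded in $n$. Hence $\lk(\beta,\gamma')=\omega F(\gamma')$. Here $\lk(\beta,\gamma')$ and $F(\gamma')$ are rational and $\omega$ is not, so $F(\gamma')=0$. Then $F(n\gamma')=0$ for all $n$, contrary to Lemma \ref{order}(2).

\subsection{The case of exactly one simple elliptic orbit}

Let $\delta$ range over the simple orbits other than $\gamma$, and put $n_\delta=d\cdot F(\delta)\in\Z$. These orbits are hyperbolic, so the elements of $\HH$ are exactly the finite sets of them. By Proposition \ref{bounded}, the finite subsums of $\sum_\delta f(\delta)$ are bounded; the finitely many orbits of $\beta$ do not affect this. Hence $\sum_\delta|f(\delta)|<\infty$. Since $n_\delta\omega\equiv-d\cdot f(\delta)\pmod\Z$, we get $\sum_\delta\operatorname{dist}(n_\delta\omega,\Z)<\infty$. Moreover $\cos(\pi n_\delta\omega)\ne0$ for every $\delta$, because $\omega$ is irrational. It follows that
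\[
\rho:=\prod_\delta|\cos(\pi n_\delta\omega)|>0 .
\]

Let $r_n$ be the number of $\alpha\in\HH$ with $F(\alpha)=n/d$. By Lemma \ref{order}(2), $r_n$ is finite and vanishes for $n\ll0$. By Proposition \ref{once}, for $n\gg0$ it is the number of classes $\Gamma$ with $n/d\in s_\Gamma+\Z$, which depends only on $n$ modulo $d$. Therefore
\[
g(z):=\sum_{n\in\Z}r_nz^n=\prod_\delta(1+z^{n_\delta})
\]
converges absolutely for $0<|z|<1$, and $(1-z^d)g(z)$ is a Laurent polynomial. As $e^{2\pi i\omega}$ is not a root of unity, $g(xe^{2\pi i\omega})$ stays bounded as $x\to1^-$. As $\HH$ is infinite, $g(x)\to\infty$ as $x\to1^-$.

However, for $a>0$ and $y\in\R$,
\[
|1+ae^{2iy}|=|e^{-iy}+ae^{iy}|\ge(1+a)|\cos y| .
\]
Applying this to every factor of $g$ gives $|g(xe^{2\pi i\omega})|\ge\rho\,g(x)$ for $0<x<1$. This is a contradiction, and Theorem \ref{main} is proved. \qed

\end{document}
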